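\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Biharmonic submanifolds of finite type]{Biharmonic submanifolds of finite type in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the constancy of the mean curvature of biharmonic submanifolds of finite type in $\mathbb{S}^n$, in arbitrary dimension and codimension and with no assumption on the normal connection. We prove that there are no biharmonic submanifolds of $3$-type.

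For arbitrary finite type, we prove that the mean curvature of a compact biharmonic submanifold is invariant under every Killing vector field of the induced metric. We also show that the mean curvature is constant, and hence that the type is at most two, in each of the following cases: (i) the submanifold is compact and intrinsically homogeneous; (ii) it is complete and flat; (iii) its spectral components are linearly independent. The constant mean curvature conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

An isometric immersion is called {\em biharmonic} if it is a critical point, among all maps, of the bienergy
$$
E_2(\phi)=\frac12\int |\tau(\phi)|^2\,v_g,\qquad \tau(\phi)=\trace\nabla d\phi .
$$
Minimal immersions have this property, and the remaining solutions are called {\em proper biharmonic}.

In ambient space forms of nonpositive curvature no proper examples are expected, and there has been much recent progress in this direction. Fu, Hong and Yang treated hypersurfaces \cite{FHY1} and submanifolds with parallel normalized mean curvature vector field (PNMC) \cite{FHY2}. Wang treated surfaces of any codimension in Euclidean space \cite{W}.

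The unit sphere $\mathbb{S}^n$ contains many proper biharmonic submanifolds (see \cite{CMO}). Balmu\c s, Montaldo and Oniciuc conjectured in \cite{BMO08} that {\em every biharmonic submanifold of $\mathbb{S}^n$ has constant mean curvature} (CMC). Recent partial results are given in \cite{FHY1} for hypersurfaces and in \cite{AMOS} for surfaces with flat normal bundle in $\mathbb{S}^4$.

In \cite{BMO} the same authors related this conjecture to the theory of finite type submanifolds of B-Y.~Chen \cite{C84}. They showed that a proper biharmonic submanifold is CMC exactly when it is of $1$-type or $2$-type. The conjecture therefore predicts that no other type occurs. They excluded type three for PNMC submanifolds and for hypersurfaces, and every finite type $k\geq3$ for submanifolds which are both mass-symmetric and linearly independent.

Our main result removes the PNMC and mass-symmetry hypotheses, and excludes every finite type $k\geq 3$ for two classes of induced metrics.

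\begin{theorem}\label{th: main}
Let $\phi:M^m\to\mathbb{S}^n$ be a proper biharmonic immersion of finite type $k$. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $k\leq 3$;
\item[(ii)] $\phi$ is linearly independent;
\item[(iii)] $M$ is compact and its induced metric is homogeneous;
\item[(iv)] $M$ is complete and flat.
\end{itemize}
Then $M$ is CMC and $k\leq 2$.
\end{theorem}

Cases (i) and (ii) are local, and are proved in Section~\ref{sec: local}. Cases (iii) and (iv) are proved in Section~\ref{sec: sym}. In (iii) the isometries of $M$ need not extend to the ambient sphere. As an application, we determine the radii and the mean curvatures of all round spheres which admit a proper biharmonic isometric immersion of finite type (Corollary~\ref{cor: round}).

These results fall short of the conjecture in \cite{BMO08}. They say nothing about submanifolds of infinite type, and they leave open the types $k\geq4$ for a general induced metric.

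\vspace{2mm}

{\bf Conventions.}
Manifolds are connected and without boundary, and all objects are smooth. The Laplacian is $\Delta=-\trace\nabla d$, and it acts componentwise on vector valued maps. Tangent vectors of $M$ are identified with their images in $\mathbb{R}^{n+1}$.

\section{Biharmonic submanifolds and their type}\label{sec: prelim}

Let $\phi:M^m\to\mathbb{S}^n\subset\mathbb{R}^{n+1}$ be an isometric immersion. Denote by $H$ its mean curvature vector field in $\mathbb{S}^n$, and let $f=|H|$. We put
$$
L=m-\Delta,\qquad V=mH,\qquad u=|V|^2=m^2f^2 .
$$
The function $u$ is smooth, and $M$ is CMC if and only if $u$ is constant. Since $\Delta\phi=m\phi-mH$, we have
\begin{equation}\label{eq: V}
L\phi=V .
\end{equation}
At each point the vector $\phi$, the vector $V$ and the tangent space of $M$ are mutually orthogonal.

\begin{proposition}[\cite{CMO}, {\cite[Section 5]{BMO}}]\label{prop: eq}
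The immersion $\phi$ is biharmonic if and only if $\Delta^2\phi-2m\Delta\phi-m^2(f^2-1)\phi=0$, that is,
\begin{equation}\label{eq: bih}
L^2\phi=u\,\phi .
\end{equation}
\end{proposition}

\begin{defi}[\cite{C84}]
The immersion $\phi$ is of {\em $k$-type} if
\begin{equation}\label{eq: dec}
\phi=\phi_0+\phi_1+\dots+\phi_k ,
\end{equation}
where $\phi_0$ is a constant vector and $\phi_1,\dots,\phi_k$ are non-constant maps with $\Delta\phi_j=\lambda_j\phi_j$, for distinct real numbers $\lambda_j$. It is {\em linearly independent} if the sum of the subspaces $E_j=\spn\phi_j(M)$, $j=1,\dots,k$, is direct.
\end{defi}

One of the $\lambda_j$ is allowed to be zero. We write $\mu_j=m-\lambda_j$, so that
\begin{equation}\label{eq: mu}
L\phi_0=m\phi_0,\qquad L\phi_j=\mu_j\phi_j,\quad j=1,\dots,k .
\end{equation}

The next theorem reduces each case of Theorem~\ref{th: main} to the constancy of $u$.

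\begin{theorem}[{\cite[Section 5]{BMO}}]\label{th: BMO}
A proper biharmonic submanifold $M^m$ of $\mathbb{S}^n$ is CMC if and only if it is of $1$-type or $2$-type. In the first case $f=1$ and the eigenvalue is $2m$. In the second case $0<f<1$ and the eigenvalues are $m(1-f)$ and $m(1+f)$.
\end{theorem}

We shall also need two elementary identities.

\begin{lemma}\label{lem: formulas}
Let $v\in C^\infty(M)$ and $c\in\mathbb{R}^{n+1}$, and put $\chi=\langle c,\phi\rangle$. Then
\begin{equation}\label{eq: product}
L(v\phi)=vV+2\grad v-(\Delta v)\phi ,
\end{equation}
\begin{equation}\label{eq: height}
\grad\chi=c^{\top},\qquad L\chi=\langle c,V\rangle ,
\end{equation}
where $c^\top$ is the component of $c$ tangent to $M$.
\end{lemma}

\begin{proof}
The product rule gives $\Delta(v\phi)=(\Delta v)\phi-2\grad v+v\Delta\phi$. Together with \eqref{eq: V}, this is \eqref{eq: product}. Next, $X\chi=\langle c,X\rangle$ for every tangent vector $X$, which is the first identity in \eqref{eq: height}. The second is the scalar product of \eqref{eq: V} with $c$.
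\end{proof}

\section{Submanifolds of $3$-type and independent submanifolds}\label{sec: local}

As in \cite{BMO}, we start by comparing the cubic equation satisfied by a $3$-type immersion with the Laplacian of the biharmonic equation. In that paper the PNMC condition is then used to identify $\grad f$ as a principal direction. We use instead the height function of the constant vector in the cubic equation. Its Laplacian can be computed in two ways, and neither involves the shape operators.

\begin{theorem}\label{th: cubic}
Let $\phi:M^m\to\mathbb{S}^n$ be a biharmonic immersion. If $P(L)\phi$ is a constant vector for some monic real polynomial $P$ of degree three, then $M$ is CMC.
\end{theorem}

\begin{proof}
Write $P(z)=z^3+az^2+bz+d$ and $P(L)\phi=c$. By \eqref{eq: bih} and \eqref{eq: product},
$$
L^3\phi=L(u\phi)=uV+2\grad u-(\Delta u)\phi .
$$
Using also \eqref{eq: V} and \eqref{eq: bih}, we obtain
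\begin{equation}\label{eq: c}
c=2\grad u+(u+b)V+(-\Delta u+au+d)\phi .
\end{equation}
The three terms on the right are mutually orthogonal, and only the first is tangent to $M$.

Let $\chi=\langle c,\phi\rangle$. By \eqref{eq: height}, the tangent part of \eqref{eq: c} reads $\grad\chi=2\grad u$. Hence there is a constant $e$ such that
\begin{equation}\label{eq: chi}
\chi=2u+e .
\end{equation}
The scalar product of \eqref{eq: c} with $\phi$ gives $\chi=-\Delta u+au+d$. Therefore
\begin{equation}\label{eq: Du}
\Delta u=(a-2)u+d-e .
\end{equation}
From \eqref{eq: chi} and \eqref{eq: Du} we get
\begin{equation}\label{eq: first}
L\chi=m(2u+e)-2\Delta u=(2m-2a+4)u+(m+2)e-2d .
\end{equation}
On the other hand, the scalar product of \eqref{eq: c} with $V$, together with \eqref{eq: height}, gives
\begin{equation}\label{eq: second}
L\chi=\langle c,V\rangle=(u+b)u .
\end{equation}
Comparing \eqref{eq: first} and \eqref{eq: second}, we find
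$$
u^2+(b+2a-2m-4)u+2d-(m+2)e=0
$$
on $M$. Thus the continuous function $u$ takes at most two values. Since $M$ is connected, $u$ is constant.
\end{proof}

\begin{corollary}\label{cor: three}
There is no biharmonic submanifold of $3$-type in $\mathbb{S}^n$.
\end{corollary}

\begin{proof}
Suppose that $\phi$ is biharmonic and of $3$-type, and let $P(z)=(z-\mu_1)(z-\mu_2)(z-\mu_3)$. By \eqref{eq: mu}, $P(L)\phi=P(m)\phi_0$ is constant, so $M$ is CMC by Theorem~\ref{th: cubic}. If $f=0$, then $\Delta\phi=m\phi$ and $M$ is of $1$-type. If $f>0$, then $M$ is of $1$-type or $2$-type by Theorem~\ref{th: BMO}. Both cases are contradictions.
\end{proof}

Corollary~\ref{cor: three} and Theorem~\ref{th: BMO} prove Theorem~\ref{th: main}(i). The next proposition proves part (ii). The case $\phi_0=0$ is in \cite{BMO}.

\begin{proposition}\label{prop: indep}
A linearly independent biharmonic submanifold of finite type in $\mathbb{S}^n$ is CMC.
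\end{proposition}

\begin{proof}
Biharmonic curves in $\mathbb{S}^n$ have constant geodesic curvature (see \cite{CMO}), so we may assume that $m\geq2$. Substituting \eqref{eq: dec} in \eqref{eq: bih}, we get
$$
(m^2-u)\phi_0+\sum_{j=1}^k(\mu_j^2-u)\phi_j=0 .
$$
Let $E_0$ be a complement of $E_1\oplus\dots\oplus E_k$ in $\mathbb{R}^{n+1}$, and write $\phi_0=a_0+a_1+\dots+a_k$ with $a_j\in E_j$. The component of the last equation in $E_j$ is
\begin{equation}\label{eq: comp}
(\mu_j^2-u)\phi_j=(u-m^2)a_j,\qquad j=1,\dots,k .
\end{equation}
If $u$ is not constant, there is a non-empty open set on which $u$ avoids the values $\mu_1^2,\dots,\mu_k^2$. On this set, \eqref{eq: comp} expresses each $\phi_j$ as a smooth function of $u$. Then $d\phi$ has rank at most one there, which is impossible for $m\geq2$.
\end{proof}

\section{Submanifolds of finite type with intrinsic symmetries}\label{sec: sym}

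The operator $L^2$ commutes with the isometries of $M$, so it cannot create new frequencies along a Killing vector field. Multiplication by a function which varies along that field does create them. We apply this observation to the two sides of \eqref{eq: bih}. Comparison of highest frequencies is a classical device in the study of finite type curves (see \cite{C84}).

\subsection{The compact case}

Let $M$ be compact. Denote by $\mathcal{E}$ the space of finite sums of complex valued eigenfunctions of $\Delta$. It contains the constants.

\begin{lemma}\label{lem: uc}
An element of $\mathcal{E}$ which vanishes on a non-empty open set vanishes identically.
\end{lemma}

\begin{proof}
Let $\psi=\sum_j\psi_j$, where the $\psi_j$ are eigenfunctions with distinct eigenvalues. By Lagrange interpolation, $\psi_j=Q_j(\Delta)\psi$ for some polynomial $Q_j$. Hence each $\psi_j$ vanishes on every open set on which $\psi$ vanishes. By Aronszajn's theorem \cite{A}, an eigenfunction of $\Delta$ which vanishes on a non-empty open subset of a connected manifold is zero.
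\end{proof}

\begin{theorem}\label{th: killing}
Let $\phi:M^m\to\mathbb{S}^n$ be a compact biharmonic submanifold of finite type. Then $X(f^2)=0$ for every Killing vector field $X$ of the induced metric.
\end{theorem}

\begin{proof}
The field $X$ commutes with $\Delta$ and is skew-adjoint on $L^2(M)$. The eigenspaces of $\Delta$ are finite dimensional, so $X$ is diagonalizable on each of them, with purely imaginary eigenvalues. Thus every $\psi\in\mathcal{E}$ is a finite sum
\begin{equation}\label{eq: freq}
\psi=\sum_{\nu\in\mathbb{R}}\psi_\nu,\qquad X\psi_\nu=i\nu\,\psi_\nu ,
\end{equation}
with $\psi_\nu\in\mathcal{E}$.

Let $\mathcal{F}$ be the space of all smooth complex functions which admit a finite decomposition of the form \eqref{eq: freq} with smooth terms. Such a decomposition is unique, because eigenvectors of $X$ with distinct eigenvalues are linearly independent. We call $\nu$ a {\em frequency} of $\psi$ if $\psi_\nu\neq0$. Since $X$ is a derivation, $\mathcal{F}$ is an algebra and
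\begin{equation}\label{eq: conv}
(v\psi)_\nu=\sum_{\alpha+\beta=\nu}v_\alpha\psi_\beta,\qquad v,\psi\in\mathcal{F}.
\end{equation}

As $\phi$ is of finite type, the components of $\phi$ and of $V=L\phi$ belong to $\mathcal{E}$. Hence $u=|V|^2\in\mathcal{F}$. Assume that $Xu\neq0$. Since $u$ is real, its set of frequencies is symmetric about zero, and so its largest frequency $\alpha$ is positive.

Let $\psi$ be a component of $\phi$ which is not identically zero, and let $\beta$ be its largest frequency. By \eqref{eq: conv},
$$
(u\psi)_{\alpha+\beta}=u_\alpha\psi_\beta .
$$
The continuous function $u_\alpha$ is non-zero on some non-empty open set. By Lemma~\ref{lem: uc}, $\psi_\beta$ does not vanish identically on that set. Therefore $\alpha+\beta$ is a frequency of $u\psi$.

On the other hand, $u\psi=L^2\psi$ by \eqref{eq: bih}, and $L$ commutes with $X$. Since $\alpha+\beta>\beta$, we obtain
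$$
(u\psi)_{\alpha+\beta}=L^2(\psi_{\alpha+\beta})=0 .
$$
This contradiction shows that $Xu=0$.
\end{proof}

On a homogeneous manifold the Killing vector fields span every tangent space. Hence Theorem~\ref{th: main}(iii) follows from Theorems~\ref{th: killing} and~\ref{th: BMO}. In particular, it applies to all compact symmetric spaces and to all compact Lie groups with a left invariant metric.

For round spheres we can determine which radii and mean curvatures occur. Put $\Lambda_\ell=\ell(\ell+m-1)$ for $\ell=0,1,2,\dots$.

\begin{corollary}\label{cor: round}
Let $m\geq2$. The sphere $\mathbb{S}^m(r)$ admits a proper biharmonic isometric immersion of finite type into some unit sphere if and only if
\begin{equation}\label{eq: radius}
2mr^2=\Lambda_p+\Lambda_q
\end{equation}
for some integers $0\leq p<q$. Every such immersion is CMC, with
$$
f=\frac{\Lambda_q-\Lambda_p}{\Lambda_q+\Lambda_p}
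$$
for a pair $(p,q)$ satisfying \eqref{eq: radius}, and every such pair occurs.
\end{corollary}

\begin{proof}
By Theorem~\ref{th: main}(iii), the immersion is CMC. By Theorem~\ref{th: BMO}, the numbers $m(1-f)$ and $m(1+f)$ are eigenvalues of $\mathbb{S}^m(r)$, the first being $0$ when $f=1$. They therefore equal $\Lambda_p/r^2$ and $\Lambda_q/r^2$ for some $p<q$. Adding and subtracting gives the two formulas.

For the converse we use diagonal sums, as Loubeau and Oniciuc did for surfaces \cite{LO}. Let $e_\ell$ be the standard map of $\mathbb{S}^m(r)$ into a unit sphere given by the spherical harmonics of degree $\ell$, with $e_0$ constant. It satisfies $\Delta e_\ell=(\Lambda_\ell/r^2)e_\ell$, and it pulls back the Euclidean metric to $\Lambda_\ell/(mr^2)$ times the metric of $\mathbb{S}^m(r)$. By \eqref{eq: radius}, $\phi=(e_p,e_q)/\sqrt2$ is an isometric immersion into a unit sphere. Setting $\mu=(\Lambda_q-\Lambda_p)/(2r^2)>0$, we have
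$$
L\phi=\frac{\mu}{\sqrt2}\,(e_p,-e_q),\qquad L^2\phi=\mu^2\phi=|L\phi|^2\phi .
$$
Hence $\phi$ is proper biharmonic by Proposition~\ref{prop: eq}, and $f=\mu/m$ has the stated value.
\end{proof}

\begin{remark}
Every polynomial map defined on $\mathbb{S}^m(r)$ is a finite sum of spherical harmonics. So Corollary~\ref{cor: round} applies to all polynomial isometric immersions of round spheres, whatever their degree.
\end{remark}

\subsection{The non-compact case}

On a flat manifold the spectrum may be continuous, and the largest frequency has to be replaced by the convex hull $\ch$ of the support of the Fourier transform. We use the following theorem.

\begin{theorem}[Titchmarsh--Lions, {\cite[Theorem 4.3.3]{H}}]\label{th: TL}
If $T_1$ and $T_2$ are compactly supported distributions on $\mathbb{R}^m$, then
$$
\ch\supp(T_1*T_2)=\ch\supp T_1+\ch\supp T_2 .
$$
\end{theorem}

The next proposition, with Theorem~\ref{th: BMO}, gives part (iv) of Theorem~\ref{th: main} and completes its proof.

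\begin{proposition}\label{prop: flat}
A complete flat biharmonic submanifold of finite type in $\mathbb{S}^n$ is CMC.
\end{proposition}

\begin{proof}
Passing to the universal cover, we may assume that $M=\mathbb{R}^m$. The map $\phi$ is bounded, so it is a tempered distribution. By \eqref{eq: dec},
$$
\Delta(\Delta-\lambda_1)\cdots(\Delta-\lambda_k)\phi=0 .
$$
Hence the Fourier transform $\widehat\phi$ is supported in the compact set where $|\xi|^2\in\{0,\lambda_1,\dots,\lambda_k\}$.

Choose a Schwartz function $\theta$ with $\widehat\theta=1$ near this set. Then $\phi=\theta*\phi$, and so all derivatives of $\phi$ are bounded. It follows that $V=L\phi$ and $u=|V|^2$ are bounded. Their Fourier transforms have compact support, because $\widehat V=(m-|\xi|^2)\widehat\phi$ and $\widehat u$ is a finite sum of convolutions of components of $\widehat V$.

We may assume that $u\not\equiv0$. Let $\psi$ be a component of $\phi$ which is not identically zero. The Fourier transform of \eqref{eq: bih} gives
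$$
(2\pi)^{-m}\,\widehat u*\widehat\psi=(m-|\xi|^2)^2\,\widehat\psi .
$$
By Theorem~\ref{th: TL},
$$
\ch\supp\widehat u+\ch\supp\widehat\psi\subset\ch\supp\widehat\psi .
$$
A non-empty compact set cannot contain one of its translates by a non-zero vector. Therefore $\supp\widehat u=\{0\}$, and $u$ is a polynomial. Being bounded, it is constant.
\end{proof}

The universal cover of a complete manifold of constant positive curvature is a round sphere. Combining parts (iii) and (iv) of Theorem~\ref{th: main}, we obtain the following.

\begin{corollary}
A complete proper biharmonic submanifold of finite type in $\mathbb{S}^n$, with constant non-negative sectional curvature, is CMC and is of $1$-type or $2$-type.
\end{corollary}

\end{document}
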